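# Gorenstein symmetry fails for finite-dimensional dg algebras, and pretilting modules can have arbitrarily many summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a dg algebra of dimension 140 whose linear dual is perfect on exactly one side. Over any field, we construct algebras of finite global dimension with 15 simple modules that have self-orthogonal modules of projective dimension at most 3 with arbitrarily many non-isomorphic indecomposable summands. We also answer a question of Shen: an Iwanaga–Gorenstein Noether algebra with the Iyama grade duality is Auslander–Gorenstein.

## 1. Introduction

Let $k$ be a field and $D=\operatorname{Hom}_k(-,k)$. Let $A$ be a finite-dimensional algebra with $n$ simple modules. A finite-dimensional module $T$ is *self-orthogonal* if $\operatorname{Ext}^{>0}_A(T,T)=0$, and *pretilting* if it also has finite projective dimension. Write $|T|$ for its number of non-isomorphic indecomposable summands.

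The Gorenstein symmetry conjecture [AR1] says that if $DA$ has finite projective dimension on one side, then it does on the other. Under this hypothesis $DA$ is pretilting with $|DA|=n$, and it generates a thick subcategory of $\operatorname{per}A$ equivalent to $\operatorname{per}A$. The conjecture asserts that this subcategory is everything. Two general questions lie behind it.

1. Is symmetry a formal consequence of finite-dimensionality? That is, does it hold for finite-dimensional dg algebras? Such a dg algebra is called Gorenstein if $DA$ is perfect on both sides [Ji, Go].
2. Does $n$ bound the size of pretilting modules? Happel's boundedness conjecture ([Ha]; see also [En]) predicts $|T|\le n$ for every self-orthogonal $T$.

### Previous results

Under the Auslander condition, symmetry was proved by counting arguments for Artin algebras by Auslander and Reiten [AR2], and for Noether algebras by Shen [She]. Shaul [Sha] disproved it for two-sided Noetherian rings, even under the Auslander condition. His ring is not Artinian.

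The finitistic dimension, Auslander–Reiten and Nakayama conjectures were disproved in [O1, O2, O3]. A proof of Gorenstein symmetry for Artin algebras was announced in [Li1], but later work, including [Li2], still treats it as a conjecture.

The bound $|T|\le n$ holds in projective dimension at most one, by Bongartz [Bo]. Rickard and Schofield [RS] found a pretilting module that cannot be completed to a tilting module. Chang and Tang [CT] found one with $|T|=n$. The counterexample in [O2] gives a self-orthogonal module with $|T|>n$, but it has infinite projective dimension. To my knowledge, question 1 was open, and so was question 2, even for algebras of finite global dimension.

### New results

Both questions have negative answers.

**Theorem A.** *Suppose that $k^\times$ contains an element of infinite order, for example $k=\mathbb Q$ or $k=\mathbb F_p(q)$. There is a dg $k$-algebra $A$ of dimension $140$, concentrated in degrees $-1,0,1$, such that $DA$ is perfect as a right dg module but not as a left dg module. Moreover, $\operatorname{per}A$ is equivalent to a proper thick subcategory of itself.*

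**Theorem B.** *Let $k$ be any field and let $m\ge2$. There is a finite-dimensional $k$-algebra $\Pi$, whose quiver is acyclic with $15$ vertices, and there are pairwise non-isomorphic indecomposable $\Pi$-modules $T_1,\dots,T_m$ such that*
$$\operatorname{pd}T_a\le3,\qquad \operatorname{Ext}^{j}_\Pi(T_a,T_b)=0\quad\text{for all }a,b\text{ and all }j>0.$$
*All the $T_a$ have the same dimension vector.*

Thus no function of the number of simple modules bounds the size of a pretilting module, even in finite global dimension.

Finally, we answer Question 5.9 of [She] and remove the Cohen–Macaulay hypothesis from its Corollary 1.2 and Theorem 1.4. Write $I(S)$ for the injective envelope of $S$ and $\operatorname{fd}$ for flat dimension. An algebra has the *Iyama grade duality* if its simple modules have finite grade and $S\mapsto\operatorname{soc}\operatorname{Ext}^{\operatorname{grade}S}_A(S,A)$ is a bijection from simple left modules to simple right modules.

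**Theorem C.** *Let $A$ be module-finite over a commutative Noetherian ring $R$.*

1. *$A$ satisfies the Auslander condition if and only if $\operatorname{fd}I(S)=\operatorname{grade}S$ for every simple left $A$-module $S$.*
2. *$A$ is Auslander–Gorenstein if and only if it is Iwanaga–Gorenstein and has the Iyama grade duality.*

**What is not proved.** Theorem A does not decide the Gorenstein symmetry conjecture for algebras concentrated in degree zero. Theorem B leaves open whether $|T|\le n$ holds in projective dimension two.

**Sources of ideas.** Section 2 encodes a finitely presented algebra in a three-vertex algebra, as in Neeman–Ranicki–Schofield [NRS]. It uses a scalar of infinite order, as in Schulz [Sc], and a twisted trivial extension, as does Shaul [Sha]. For $m=2$, the algebra $E$ of Section 3 is Bondal's algebra, studied in [Ku]. A passage from presilting complexes to pretilting modules also occurs in [CT].

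In Sections 2 and 3, modules are right modules and complexes are graded cohomologically. We write $\operatorname{Hom}^\bullet$ for Hom complexes and $\operatorname{thick}(X)$ for the smallest thick subcategory containing $X$.

## 2. Proof of Theorem A

We construct a two-term complex $G$ of projectives over a Frobenius algebra such that the Nakayama functor maps $\operatorname{thick}(G)$ properly into itself.

### 2.1. The construction

Fix $q\in k^\times$ of infinite order. Let $B$ be the graded algebra with generators $x,s,t,z$ of degree one and relations
$$z\text{ is central},\qquad ts=z^2,\qquad xs=q\,sx,\qquad tx=q\,xt. \tag{2.1}$$
Then $\dim B_1=4$ and $\dim B_2=10$. Put
$$\Lambda=\begin{pmatrix}k&0&0\\B_1&k&0\\B_2&B_1&k\end{pmatrix},$$
with diagonal idempotents $e_0,e_1,e_2$. The relations are homogeneous in $x$. Hence the substitution $x\mapsto qx$, fixing $s,t,z$, induces an automorphism $g$ of $\Lambda$ that fixes each $e_i$.

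Give $D\Lambda$ its usual bimodule structure, $(afb)(u)=f(bua)$. Let $\Xi=\Lambda\oplus D\Lambda$, with multiplication
$$(a,f)(b,h)=(ab,\ ah+f\,g(b)).$$
Put $P_i=e_i\Xi$. For $u\in B_1$ and $i=0,1$, left multiplication by $u$ gives a map $u_i\colon P_i\to P_{i+1}$. Let $C_i(u)$ be its cone. Define
$$G=C_0(z)\oplus C_1(z)\oplus C_0(x-z),\qquad A=\operatorname{Hom}^\bullet_\Xi(G,G).$$

The dg algebra $A$ is concentrated in degrees $-1,0,1$. The underlying module of $G$ is $P_0^2\oplus P_1^3\oplus P_2$, so
$$\dim A=2\bigl((4+9+1)+4(6+3)+10\cdot2\bigr)=140.$$

Let $\nu=D\operatorname{Hom}_\Xi(-,\Xi)$ be the Nakayama functor.

**Lemma 2.1.** *The algebra $\Xi$ is Frobenius, and*
$$\nu G\cong C_0(z)\oplus C_1(z)\oplus C_0(qx-z).$$

*Proof.* Put $\lambda(a,f)=f(1)$. The form
$$\lambda\bigl((a,f)(b,h)\bigr)=h(a)+f(g(b))$$
is nondegenerate. This formula also gives
$$\lambda(\xi a)=\lambda(g(a)\xi)\qquad(a\in\Lambda,\ \xi\in\Xi). \tag{2.2}$$
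Since $g$ fixes the $e_i$, the map $p\mapsto\lambda(p\,\cdot)$ is an isomorphism $P_i\to D(\Xi e_i)=\nu P_i$.

For $a\in e_j\Lambda e_i$, the map $\nu(a)$ sends $\lambda(p\,\cdot)$ to the functional
$$\xi\longmapsto\lambda(p\xi a)=\lambda(g(a)p\xi).$$
Thus $\nu(a)$ is identified with $g(a)$. ∎

**Lemma 2.2.** *$\nu G\in\operatorname{thick}(G)$.*

*Proof.* Work in the Verdier quotient $K^b(\operatorname{proj}\Xi)/\operatorname{thick}(G)$. A map becomes invertible there exactly when its cone belongs to $\operatorname{thick}(G)$. In particular, $z_0$, $z_1$ and $(x-z)_0$ are invertible.

For $u\in B_1$ we have $u_1z_0=z_1u_0$. Put
$$\bar u=u_0z_0^{-1}=z_1^{-1}u_1\in\operatorname{End}(P_1).$$
Then $\bar z=1$ and $\bar u\bar v=z_1^{-1}u_1v_0z_0^{-1}$. The relations (2.1) therefore give
$$\bar t\bar s=1,\qquad(\bar x-1)\bar s=\bar s(q\bar x-1),\qquad \bar t(\bar x-1)=(q\bar x-1)\bar t.$$
The element $\bar x-1$ is invertible. These identities show that $\bar t(\bar x-1)^{-1}\bar s$ is a two-sided inverse of $q\bar x-1$. Hence $C_0(qx-z)\in\operatorname{thick}(G)$, and Lemma 2.1 completes the proof. ∎

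**Lemma 2.3.** *There is a $\Xi$-module $W$ such that $\operatorname{Hom}^\bullet_\Xi(\nu G,W)$ is acyclic and $\operatorname{Hom}^\bullet_\Xi(G,W)$ is not.*

*Proof.* Let $V$ have basis $v_0,v_1,\dots$, and put $v_{-1}=0$. The operators
$$v_nz=v_n,\qquad v_nx=q^nv_n,\qquad v_nt=v_{n+1},\qquad v_ns=v_{n-1}$$
satisfy (2.1), so $V$ is a right $B$-module. Row vectors $W=V^3$ form a right $\Lambda$-module. Regard $W$ as a $\Xi$-module through $\Xi\to\Lambda$.

Up to sign, $\operatorname{Hom}^\bullet_\Xi(C_i(u),W)$ is the two-term complex $V\xrightarrow{u}V$. The operator $z$ is bijective. The operator $qx-z$ multiplies $v_n$ by $q^{n+1}-1\neq0$, so it is also bijective. The operator $x-z$ kills $v_0$. ∎

### 2.2. Conclusion

Consider the exact functor
$$H=\operatorname{Hom}^\bullet_\Xi(G,-)\colon\mathcal D(\Xi)\to\mathcal D(A).$$
We have $HG=A$. The isomorphism $\operatorname{Hom}^\bullet_\Xi(L,\nu G)\cong D\operatorname{Hom}^\bullet_\Xi(G,L)$ is dg natural in $L$. Taking $L=G$ gives $H(\nu G)\cong DA$ as right dg modules. By Lemma 2.2, $DA$ is perfect on the right.

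For $C\in\operatorname{thick}(G)$, the maps
$$\operatorname{Hom}_{\mathcal D(\Xi)}(C,W[j])\longrightarrow\operatorname{Hom}_{\mathcal D(A)}(HC,HW[j])$$
are bijective for all $j$, because this holds for $C=G$. By Lemma 2.3,
$$\operatorname{Hom}_{\mathcal D(A)}(DA,HW[j])=0\ \text{ for all }j,\qquad HW\ne0.$$
Therefore $A\notin\operatorname{thick}(DA)$ among right dg modules. If $DA$ were perfect on the left, applying $D$ would give $A\cong DDA\in\operatorname{thick}(DA)$ on the right. This is a contradiction.

Finally, $H$ restricts to an equivalence $\operatorname{thick}(G)\simeq\operatorname{per}A$. Since $\Xi$ is Frobenius, $\nu$ gives an equivalence $\operatorname{thick}(G)\simeq\operatorname{thick}(\nu G)$. Lemmas 2.2 and 2.3 give $\operatorname{thick}(\nu G)\subsetneq\operatorname{thick}(G)$. This proves Theorem A. ∎

## 3. Proof of Theorem B

We start with $m$ complexes over a three-vertex algebra whose positive extensions lie only in degree two. We glue two copies of this algebra along a bimodule complex chosen to obstruct those extensions. The gluing creates new morphisms only in nonpositive degrees. We then pass to ordinary modules.

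### 3.1. The initial complexes

Indices $a,b,c,d$ range over $1,\dots,m$. Let $E$ be the algebra with vertices $0,1,2$, arrows $\alpha_a\in e_1Ee_0$ and $\beta_a\in e_2Ee_1$, and relations $\beta_a\alpha_a=0$. The products $\beta_b\alpha_a$ with $a\ne b$ form a basis of $e_2Ee_0$.

Consider the complexes
$$Y_a=\bigl(e_0E\xrightarrow{\alpha_a}e_1E\xrightarrow{\beta_a}e_2E\bigr)$$
in degrees $-2,-1,0$. Put
$$Y_a^*=\operatorname{Hom}^\bullet_E(Y_a,E),\qquad\Gamma^j_{ab}=H^j\operatorname{Hom}^\bullet_E(Y_a,Y_b).$$

**Lemma 3.1.**

1. *$Y_a$ has cohomology only in degree $0$, and $Y_a^*$ only in degree $2$.*
2. *The chain maps $Y_a\to Y_b$ are the scalars if $a=b$ and are zero otherwise. They form $\Gamma^0_{ab}$.*
3. *$\Gamma^j_{ab}=0$ for $j\notin\{0,2\}$, and $\Gamma^2_{ab}\neq0$ for $a\ne b$.*

*Proof.* We have $e_0E=ke_0$, and the kernel of left multiplication by $\beta_a$ on $e_1E$ is $k\alpha_a$. This proves (1) for $Y_a$. The proof for $Y_a^*$ is symmetric.

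The complex $\operatorname{Hom}^\bullet_E(Y_a,Y_b)$ lies in degrees $0,1,2$, with dimensions $3$, $2m$ and $m(m-1)$. A chain map is a triple of scalars with
$$\lambda_1\alpha_a=\lambda_0\alpha_b,\qquad\lambda_2\beta_a=\lambda_1\beta_b.$$
This proves (2). It follows that the $1$-coboundaries have dimension $2$ if $a=b$, and dimension $3$ otherwise.

A $1$-cocycle is a pair $(\sum u_c\alpha_c,\sum v_c\beta_c)$ satisfying
$$\sum_{c\ne b}u_c\beta_b\alpha_c+\sum_{c\ne a}v_c\beta_c\alpha_a=0.$$
This says that $u_c=v_c=0$ for $c\notin\{a,b\}$ and, if $a\ne b$, that $u_a+v_b=0$. The cocycles therefore also have dimension $2$ or $3$, respectively. Thus $\Gamma^1_{ab}=0$.

For $a\ne b$, the Euler characteristic gives $\dim\Gamma^2_{ab}=m^2-3m+3>0$. ∎

### 3.2. The gluing bimodule

A *bimodule complex* will mean a bounded complex of finite-dimensional $E$-bimodules. For such a complex $L$, put
$$L_{ab}=Y_b\otimes_EL\otimes_EY_a^*=\operatorname{Hom}^\bullet_E(Y_a,Y_b\otimes_EL).$$
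The functor $L\mapsto L_{ab}$ preserves cones and quasi-isomorphisms. The graded algebra $\bigoplus\Gamma_{ab}$ acts on both sides of $\bigoplus H^*L_{ab}$ by composition, naturally in $L$.

**Lemma 3.2.** *For every family $U=(U_{ab})$ of finite-dimensional vector spaces, there is a bimodule complex $J(U)$ with the following properties.*

1. *$J(U)$ has cohomology only in degree $-2$.*
2. *$J(U)_{ab}$ has cohomology only in degrees $0,-2,-4$, and $H^0J(U)_{ab}=U_{ab}$.*
3. *For every bimodule complex $L$ and integer $j$, every family of linear maps $H^jL_{ab}\to U_{ab}$ is induced by a chain map $L\to J(U)[-j]$.*

*Proof.* Put $J^{cd}=D(Y_c^*\otimes_kY_d)$. By Lemma 3.1(1), its cohomology is concentrated in degree $-2$, and it is nonzero. Tensor–Hom adjunction gives
$$(J^{cd})_{ab}\cong D\operatorname{Hom}^\bullet_E(Y_b,Y_d)\otimes_kD\operatorname{Hom}^\bullet_E(Y_c,Y_a). \tag{3.1}$$
This complex has cohomology only in degrees $0,-2,-4$. Its $H^0$ is one-dimensional if $(a,b)=(c,d)$ and is zero otherwise.

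Adjunction also gives a natural isomorphism
$$\operatorname{Hom}^\bullet_{E\text{-}E}(L,J^{cd})\cong D(L_{cd}). \tag{3.2}$$
The identity of $J^{cd}$ corresponds to a functional $\varepsilon\colon H^0(J^{cd})_{cd}\to k$. It is nonzero because $J^{cd}$ is not contractible, so it is an isomorphism. By naturality, (3.2) sends the class of a chain map $u$ to $\varepsilon\circ H^0(u_{cd})$. Every functional on $H^0L_{cd}$ therefore arises from a chain map $L\to J^{cd}$.

Now take $J(U)=\bigoplus_{c,d}U_{cd}\otimes_kJ^{cd}$, and apply the last statement to $L[j]$. ∎

**Proposition 3.3.** *There is a bimodule complex $M$ concentrated in degrees $\le0$, with nonzero classes $\phi_a\in H^0M_{aa}$, such that for all $a,b$ the map*
$$\partial^j\colon\Gamma^j_{ab}\oplus\Gamma^j_{ab}\longrightarrow H^jM_{ab},\qquad(\xi,\eta)\longmapsto\phi_b\xi-\eta\phi_a,$$
*is surjective for $j=0$ and bijective for $j>0$.*

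*Proof.* Put $F=\bigoplus_cY_c^*\otimes_kY_c$. By the Künneth formula,
$$H^*F_{ab}=\bigoplus_c\Gamma_{cb}\otimes_k\Gamma_{ac}.$$
Let $\iota_a=1\otimes1\in H^0F_{aa}$. By Lemma 3.1, the map $(\xi,\eta)\mapsto\iota_b\xi-\eta\iota_a$ is an isomorphism $(\Gamma^2_{ab})^{\oplus2}\to H^2F_{ab}$.

Set $U_{ab}=H^2F_{ab}$ and $M'=J(U)[-2]$. By Lemma 3.2(3), there is a chain map $F\to M'$ inducing isomorphisms $H^2F_{ab}\to H^2M'_{ab}$. Let $\psi_a\in H^0M'_{aa}$ be the image of $\iota_a$. Then
$$(\Gamma^2_{ab})^{\oplus2}\longrightarrow H^2M'_{ab},\qquad(\xi,\eta)\longmapsto\psi_b\xi-\eta\psi_a \tag{3.3}$$
is an isomorphism. In particular $\psi_a\ne0$, since $\Gamma^2_{ab}\ne0$ for $b\ne a$. The complex $M'_{ab}$ has cohomology only in degrees $2,0,-2$.

It remains to remove the surplus in degree zero. Put
$$U'_{aa}=H^0M'_{aa}/k\psi_a,\qquad U'_{ab}=H^0M'_{ab}\quad(a\ne b).$$
Choose a chain map $h\colon M'\to J(U')$ inducing the quotient maps on $H^0(-)_{ab}$. Let $M=\operatorname{cone}(h)[-1]$.

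We have $H^jJ(U')_{ab}=0$ for $j=-1$ and for $j>0$. The long exact sequence therefore shows:

- $H^0M_{ab}$ maps isomorphically onto $k\psi_a$ if $a=b$, and is zero otherwise;
- $H^1M_{ab}=0$;
- $H^jM_{ab}\to H^jM'_{ab}$ is an isomorphism for $j\ge2$.

Let $\phi_a$ be the lift of $\psi_a$. Then $\partial^0$ is surjective, and $\partial^2$ is bijective by (3.3). In every other positive degree, both the source and the target vanish.

Finally, $M'$ has cohomology only in degree $0$, and $J(U')[-1]$ only in degree $-1$. Hence $H^{>0}M=0$. Replace $M$ by its quasi-isomorphic subcomplex $\tau_{\le0}M$. ∎

### 3.3. Gluing

Form the finite-dimensional dg algebra
$$\mathcal A=\begin{pmatrix}E&0\\M&E\end{pmatrix},$$
which is concentrated in degrees $\le0$. Let $f_1,f_2,f_3$ be the vertex idempotents of the first copy of $E$, in order, and let $f_4,f_5,f_6$ be those of the second. Then
$$f_i\mathcal Af_i=k,\qquad f_j\mathcal Af_i=0\quad(j<i). \tag{3.4}$$

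Let $Y_a'$ and $Y_a''$ be obtained by tensoring $Y_a$ over $E$ with the first and second rows of $\mathcal A$, respectively. Then
$$\operatorname{Hom}^\bullet_{\mathcal A}(Y_a',Y_b')=\operatorname{Hom}^\bullet_{\mathcal A}(Y_a'',Y_b'')=\operatorname{Hom}^\bullet_E(Y_a,Y_b),$$
$$\operatorname{Hom}^\bullet_{\mathcal A}(Y_a',Y_b'')=M_{ab},\qquad\operatorname{Hom}^\bullet_{\mathcal A}(Y_a'',Y_b')=0.$$
Choose a cocycle representing $\phi_a$, and define
$$X_a=\operatorname{cone}(\phi_a\colon Y_a'\to Y_a'').$$
This dg module has a finite filtration whose six factors are $f_i\mathcal A[n_i]$, where
$$(n_1,\dots,n_6)=(3,2,1,2,1,0). \tag{3.5}$$
Its underlying graded module is the direct sum of these factors, so it does not depend on $a$.

**Lemma 3.4.** *We have $H^j\operatorname{Hom}^\bullet_{\mathcal A}(X_a,X_b)=0$ for all $j>0$. In the category of dg modules and chain maps, the $X_a$ are indecomposable and pairwise non-isomorphic.*

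*Proof.* The Hom complex has the subcomplex $M_{ab}[-1]$, with quotient $\operatorname{Hom}^\bullet_E(Y_a,Y_b)^{\oplus2}$. Up to signs, the connecting maps are those of Proposition 3.3. We obtain exact sequences
$$(\Gamma^{j-1}_{ab})^{\oplus2}\xrightarrow{\partial^{j-1}}H^{j-1}M_{ab}\to H^j\operatorname{Hom}^\bullet_{\mathcal A}(X_a,X_b)\to(\Gamma^j_{ab})^{\oplus2}\xrightarrow{\partial^j}H^jM_{ab}.$$
For $j>0$, the first map is surjective and the last is injective. This proves the vanishing.

A chain map $X_a\to X_b$ is a triangular $2\times2$ matrix whose diagonal entries are chain maps $Y_a\to Y_b$. If $a\ne b$, both diagonal entries vanish, so the map is not an isomorphism.

If $a=b$, the diagonal entries are scalars $\lambda,\mu$ with $(\lambda-\mu)\phi_a=0$ in $H^0M_{aa}$. Hence $\lambda=\mu$. Every endomorphism is thus a scalar plus an element of a square-zero ideal, so the endomorphism ring is local. ∎

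### 3.4. Passage to ordinary modules

Let $\mathcal C$ be the abelian category of finite-dimensional dg $\mathcal A$-modules concentrated in degrees $\le0$, with chain maps as morphisms. Put $Q_{i,0}=f_i\mathcal A$. For $n\ge1$, let $Q_{i,n}$ be the cone of the identity of $f_i\mathcal A[n-1]$.

For $L\in\mathcal C$ and $n\ge0$, there is a natural isomorphism
$$\operatorname{Hom}_{\mathcal C}(Q_{i,n},L)\cong L^{-n}f_i. \tag{3.6}$$
For $n\ge1$, this holds because $Q_{i,n}$ is freely generated by an element of degree $-n$ at the vertex $i$. For $n=0$, it holds because every element of $L^0$ is a cocycle. Thus each $Q_{i,n}$ is projective in $\mathcal C$.

Define
$$Q=\bigoplus_{i=1}^6\bigoplus_{n=0}^{n_i}Q_{i,n},\qquad\Pi=\operatorname{End}_{\mathcal C}(Q),\qquad T_a=\operatorname{Hom}_{\mathcal C}(Q,X_a).$$

**The algebra.** By (3.5), $Q$ has $15$ summands. By (3.4) and (3.6), each has endomorphism ring $k$. A nonzero map $Q_{i,n}\to Q_{i',n'}$ requires $(i,n)\le(i',n')$ in lexicographic order. Hence $\Pi$ is triangular, and its quiver is acyclic with $15$ vertices. Formula (3.6) also shows that all the $T_a$ have the same dimension vector.

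**Projective dimension.** The exact sequences
$$0\to f_i\mathcal A[n-1]\to Q_{i,n}\to f_i\mathcal A[n]\to0$$
give $f_i\mathcal A[n_i]$ a resolution of length $n_i$ by summands of $Q$. By the horseshoe lemma, $X_a$ has a resolution
$$0\to R_3\to R_2\to R_1\to R_0\to X_a\to0,\qquad R_l\in\operatorname{add}Q. \tag{3.7}$$
The exact functor $\operatorname{Hom}_{\mathcal C}(Q,-)$ turns it into a projective resolution of $T_a$. Therefore $\operatorname{pd}T_a\le3$, and
$$\operatorname{Ext}^j_\Pi(T_a,T_b)\cong H^j\operatorname{Hom}_{\mathcal C}(R_\bullet,X_b)\qquad(j\ge0). \tag{3.8}$$
For $j=0$, this identifies $\operatorname{Hom}_\Pi(T_a,T_b)$ with $\operatorname{Hom}_{\mathcal C}(X_a,X_b)$. By Lemma 3.4, the $T_a$ are indecomposable and pairwise non-isomorphic.

**Self-orthogonality.** Fix $b$. Let $\sigma(L)$ be the subcomplex of $\operatorname{Hom}^\bullet_{\mathcal A}(L,X_b)$ consisting of its terms of degree $\ge0$. Then
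$$H^0\sigma(L)=\operatorname{Hom}_{\mathcal C}(L,X_b),\qquad H^j\sigma(L)=H^j\operatorname{Hom}^\bullet_{\mathcal A}(L,X_b)\quad(j>0).$$
We have $H^{>0}\sigma(Q_{i,n})=0$. Indeed, $Q_{i,n}$ is contractible for $n\ge1$, and for $n=0$ we use that $X_b$ lies in degrees $\le0$.

All terms of (3.7), including $X_a$, are projective as graded $\mathcal A$-modules. So (3.7) splits as a sequence of graded modules, and
$$0\to\sigma(X_a)\to\sigma(R_0)\to\cdots\to\sigma(R_3)\to0$$
is an exact sequence of complexes. Each $\sigma(R_l)$ has cohomology only in degree zero. Comparing the two filtrations of this double complex gives
$$H^j\operatorname{Hom}_{\mathcal C}(R_\bullet,X_b)\cong H^j\sigma(X_a).$$
For $j>0$, the right side vanishes by Lemma 3.4. By (3.8), $\operatorname{Ext}^j_\Pi(T_a,T_b)=0$. This proves Theorem B. ∎

**Remark.** The classes of the non-isomorphic indecomposable summands of a tilting module are linearly independent in the Grothendieck group of perfect complexes. Hence $T_1\oplus T_2$ is not a summand of any tilting module. Taking $m=15$ gives, over every field, a pretilting module with $|T|=n$ that is not tilting.

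## 4. Proof of Theorem C

In this section, modules are finitely generated left modules unless stated otherwise. The "only if" assertions are contained in [She, Corollary 1.2 and Theorem 1.4].

### 4.1. Part (1)

Assume that $\operatorname{fd}I(S)=\operatorname{grade}S$ for every simple module $S$. Let $\mathcal S_i$ be the Serre subcategory generated by the modules $\operatorname{Ext}^j_{A^{\mathrm{op}}}(L,A)$, where $j\ge i$ and $L$ is a finitely generated right module.

The Auslander condition holds if and only if every submodule of every $\operatorname{Ext}^i_{A^{\mathrm{op}}}(L,A)$ has grade at least $i$ [FGR, Theorem 3.7]. It therefore suffices to prove
$$N\in\mathcal S_i\ \Longrightarrow\ \operatorname{grade}N\ge i. \tag{4.1}$$

**Step 1: (4.1) holds for simple modules.** A simple module $S\in\mathcal S_i$ is a subquotient of some $\operatorname{Ext}^j_{A^{\mathrm{op}}}(L,A)$ with $j\ge i$. Since $I(S)$ is injective,
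$$0\ne\operatorname{Hom}_A\bigl(\operatorname{Ext}^j_{A^{\mathrm{op}}}(L,A),I(S)\bigr)\cong\operatorname{Tor}^A_j(L,I(S)).$$
Hence $\operatorname{grade}S=\operatorname{fd}I(S)\ge i$.

**Step 2: if $N\in\mathcal S_i$ and $r\in R$ acts injectively on $N$, then $N/rN\in\mathcal S_{i+1}$.** A *lattice* in a finitely generated $A[r^{-1}]$-module $V$ is a finitely generated $A$-submodule that generates $V$ over $A[r^{-1}]$. Call $V$ *good* if $K/rK\in\mathcal S_{i+1}$ for a lattice $K$.

This does not depend on the lattice. After rescaling, any two lattices satisfy $r^nK'\subseteq K\subseteq K'$. Then $K/rK$ is a subquotient of $K'/r^{n+1}K'$, which is filtered by copies of $K'/rK'$.

Given an exact sequence $0\to V'\to V\to V''\to0$, a lattice in $V$ induces an exact sequence of lattices. It remains exact modulo $r$, because $r$ acts injectively on its last term. Thus the good modules form a Serre subcategory.

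For $j\ge i$, the module $\operatorname{Ext}^j_{A^{\mathrm{op}}}(L,A)[r^{-1}]$ is good. To see this, replace $L$ by its quotient by the $r$-power torsion, which does not change the localization. The sequence $0\to L\xrightarrow rL\to L/rL\to0$ then gives an embedding
$$\operatorname{Ext}^j_{A^{\mathrm{op}}}(L,A)/r\operatorname{Ext}^j_{A^{\mathrm{op}}}(L,A)\hookrightarrow\operatorname{Ext}^{j+1}_{A^{\mathrm{op}}}(L/rL,A)\in\mathcal S_{i+1}.$$
The image of $\operatorname{Ext}^j_{A^{\mathrm{op}}}(L,A)$ in its localization is a lattice, and its reduction modulo $r$ is a quotient of the left side.

Consequently $N[r^{-1}]$ is good for every $N\in\mathcal S_i$. If $r$ acts injectively on $N$, then $N$ is a lattice in $N[r^{-1}]$, and the claim follows.

**Step 3: Noetherian induction.** Suppose that $N$ violates (4.1) for some $i$. Passing to a quotient, we may assume that no proper quotient of $N$ violates (4.1) for any index. Choose $j<i$ with $\operatorname{Ext}^j_A(N,A)\ne0$, and choose a maximal ideal $\mathfrak m$ of $R$ in the support of this finitely generated $R$-module.

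Suppose that $rN\ne0$ for some $r\in\mathfrak m$. There are two cases.

- If $r$ is not injective on $N$, then both $rN$ and $N/rN$ are proper quotients of $N$. Both have grade at least $i$, so $N$ does too. This is a contradiction.
- If $r$ is injective on $N$, Step 2 gives $N/rN\in\mathcal S_{i+1}$. This is a proper quotient, so $\operatorname{Ext}^{j+1}_A(N/rN,A)=0$. Then $r$ acts surjectively on $\operatorname{Ext}^j_A(N,A)$, contradicting Nakayama's lemma at $\mathfrak m$.

Thus $\mathfrak mN=0$, so $N$ has finite length. Step 1 now gives $\operatorname{grade}N\ge i$, again a contradiction. This proves (1).

### 4.2. Part (2)

We use two results of Shen.

- [She, Lemma 5.5]: every simple $A$-module is a simple $A_{\mathfrak m}$-module for some maximal ideal $\mathfrak m$ of $R$. Its grade and the flat dimension of its injective envelope are the same over $A$ and over $A_{\mathfrak m}$. If $A$ has the Iyama grade duality, so does every $A_{\mathfrak m}$.
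- [She, proof of Theorem 4.5, (1)⇒(2)], which treats one prime at a time: if $A_{\mathfrak p}$ is Iwanaga–Gorenstein and has the Iyama grade duality, then $\operatorname{fd}I(S)=\operatorname{grade}S$ for every simple $A_{\mathfrak p}$-module $S$.

Suppose that $A$ is Iwanaga–Gorenstein and has the Iyama grade duality. Applying these results at the maximal ideals gives $\operatorname{fd}I(S)=\operatorname{grade}S$ for every simple $A$-module. By (1), $A$ satisfies the Auslander condition, so it is Auslander–Gorenstein. ∎
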